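\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\mathbf{P}}
\newcommand{\tp}{\tilde{\mathbf{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\pol}{Pol}

\title{Feasible Population Beliefs and Maximal Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian agents with a common prior receive private signals, and an observer sees only the empirical distribution of their posteriors. Arieli and Babichenko characterized the feasible laws of this distribution for finitely many states and agents. We remove both finiteness assumptions and give an equivalent test in terms of anonymous bets. We then take up their open problem of maximizing the expected variance of beliefs among an odd number $n$ of agents. For a binary state we find the maximum for every prior if $n=3$, and for every prior outside two intervals of length $O(n^{-3})$ if $n\ge5$. Inside these intervals the maximum equals that of an even population on an infinite discrete set, which we determine. For any finite state space, the odd population size needed to match an even population is of order $\mu_*^{-1/2}$, where $\mu_*$ is the smallest prior probability.
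\end{abstract}

\section{Introduction}

Which patterns of disagreement can be explained by private information alone? For two agents the question goes back to Dawid, DeGroot and Mortera \cite{DDM}. For several named agents and finitely many states it is answered by the no-trade conditions of \cite{ABST,Morris}. Arieli and Babichenko \cite{AB} introduced the anonymous version, in which only the empirical distribution of posteriors is observed. Their main theorem says that a law $\p$ of this distribution is feasible exactly when it is a mean-preserving spread of an explicit law $\p'$. Both the state space and the population are finite there.

Theorem \ref{thm:main} extends this to every Polish state space and to infinite populations. It also shows that infeasibility is always witnessed by one bet offered to all agents. The proof combines the symmetrization of \cite{AB} with a duality argument in the spirit of \cite{ABST,ABS}. Most of the new work lies in two applications, where we have to find optimal bets and optimal information structures.

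\paragraph{Polarization}
Let $V_n(\mu)$ be the largest expected variance of the beliefs of $n$ agents about an event of prior probability $\mu$. Proposition 2 of \cite{AB} gives $V_n(\mu)=\mu(1-\mu)/4$ for even $n$. For odd $n$ it gives
\begin{equation}\label{eq:old}
\Big(1-\frac1{n^2}\Big)\frac{\mu(1-\mu)}4\le V_n(\mu)\le\frac{\mu(1-\mu)}4,
\end{equation}
and the exact value is posed as an open problem.

Take $\mu\le\frac12$. Theorem \ref{thm:pol} gives a formula for $V_n(\mu)$ when $\mu\le\frac2{n(n-1)}$, and lists all priors at which the upper bound in \eqref{eq:old} is attained. For $n=3$ this settles the problem. For $n\ge5$ the list consists of all $\mu\ge\frac2{n(n-3)}$ and an infinite sequence of isolated priors. In particular, $V_n$ cannot be described by finitely many algebraic formulas. We do not find the exact value between consecutive isolated priors. There we determine it up to an error $O(n^{-6})$.

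\paragraph{Multiple states}
For even $n$, the optimum in \cite{AB} extends to every finite state space. Theorem \ref{thm:multi} shows that an odd population achieves the same value if $n\ge200\lceil\mu_*^{-1/2}\rceil$, and does not if $n(n-1)<2/\mu_*$. Neither bound involves the number of states.

\paragraph{Related work}
The closest work is that of Kravchenko \cite{Kra}, who minimizes the covariance of two beliefs for every prior. The prior $\frac12$ was treated earlier in \cite{ABST,Cic}. Adding a fully informed agent to his optimizers gives the lower bounds in our result for $n=3$. Our two-agent ladders come from his paper, and our divisibility argument is a many-agent version of his argument for ladders. Identity \eqref{eq:id} is a form of the Hilbert space bound of \cite{ABST,Cic}, and certifying optimality by a bet is the dual method of \cite{ABS,Kra}. The structure that is optimal for small priors is built on the extremal example of Dubins and Pitman \cite{DP}. Our continuous constructions use the mixability theorem of Wang and Wang \cite{WW}. A different measure of disagreement among many agents is studied in \cite{CO}.

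Section \ref{sec:warm} works through an example. Section \ref{sec:main} contains the model and the feasibility theorem, and Section \ref{sec:pol} treats polarization. Two lemmas are proved in the appendices.

\section{Warm-up Example}\label{sec:warm}

Consider three agents and a state $\omega\in\{0,1\}$ with prior $\frac12$. In each state, choose one of two lists by a fair coin and hand out its entries in random order:
\[
\omega=1:\ \ (1,1,\tfrac14)\ \text{ or }\ (\tfrac34,\tfrac34,\tfrac34),
\qquad
\omega=0:\ \ (0,0,\tfrac34)\ \text{ or }\ (\tfrac14,\tfrac14,\tfrac14).
\]
An agent receives $\frac34$ with probability $\frac12$ in state $1$ and with probability $\frac16$ in state $0$. Her posterior after this signal is therefore $\frac34$. In the same way every other signal equals the posterior it induces.

The variance of beliefs is $\frac18$ or $0$ with equal probabilities. Its expectation $\frac1{16}$ is the upper bound in \eqref{eq:old}, and exceeds the value $\frac{14}{243}$ of the three-agent example in \cite{AB}. What matters is that the sum of the beliefs is always $\frac34+\frac32\omega$. We will see that the upper bound is attained exactly when the sum is determined by the state in this way. For small priors this can fail for arithmetic reasons. With five agents and $\mu\le\frac12$, it is possible only for
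\[
\mu=\tfrac1{10},\ \tfrac2{15},\ \tfrac3{20},\ \tfrac4{25},\ \dots\qquad\text{and for }\mu\ge\tfrac15 .
\]

\section{Model and the Main Result}\label{sec:main}

Let $\Omega$ be a Polish space and let $\mu\in\Delta(\Omega)$ be the prior. Spaces of probability measures carry the weak topology. An \emph{information structure} for $n\in\mathbb N\cup\{\infty\}$ agents is a joint distribution of a state $\omega\sim\mu$ and one signal $s_i$ for each agent. The posterior $X_i\in\Delta(\Omega)$ is the conditional law of $\omega$ given $s_i$.

For finite $n$ put $H=\frac1n\sum_i\delta_{X_i}$, and let $\mathcal H_n\subset\Delta(\Delta(\Omega))$ be the set of empirical distributions of $n$ points. For $n=\infty$ we consider structures in which $\frac1N\sum_{i\le N}\delta_{X_i}$ converges almost surely. We call the limit $H$ and put $\mathcal H_\infty=\Delta(\Delta(\Omega))$. A law $\p\in\Delta(\mathcal H_n)$ is \emph{feasible} if $H\sim\p$ in some information structure.

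\subsection{Main Result}

Given $\p$, let $\tp=\int H\dd\p(H)$, and define a measure on $\Omega\times\Delta(\Omega)$ by
\[
\Lambda(\mathrm d\omega,\mathrm dx)=x(\mathrm d\omega)\,\tp(\mathrm dx).
\]
If $\tp$ has mean $\mu$, we can disintegrate $\Lambda=\mu(\mathrm d\omega)\tp^\omega(\mathrm dx)$. Let $\p'$ be the law of $\tp^\omega$ when $\omega\sim\mu$. For finite $\Omega$ this is the law $\p'$ of \cite{AB}. We call $\p$ a \emph{mean-preserving spread} of $\p'$ if there are $H'\sim\p'$ and $H\sim\p$ with $\E[H\mid H']=H'$.

A \emph{bet} is a bounded continuous function $f$ on $\Omega\times\Delta(\Omega)$. An agent with belief $x$ receives $f(\omega,x)$ and pays its expectation under $x$. The average gain in the population is the bounded continuous function
\[
B_f(\omega,H)=\int\Big(f(\omega,x)-\int f(\omega',x)\,x(\mathrm d\omega')\Big)H(\mathrm dx).
\]

\begin{theorem}\label{thm:main}
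Let $\Omega$ be Polish, $n\in\mathbb N\cup\{\infty\}$ and $\p\in\Delta(\mathcal H_n)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\p$ is feasible for the prior $\mu$.
\item[(b)] $\tp$ has mean $\mu$, and $\p$ is a mean-preserving spread of $\p'$.
\item[(c)] $\tp$ has mean $\mu$, and $\int\sup_\omega B_f(\omega,H)\dd\p(H)\ge0$ for every bet $f$.
\end{enumerate}
\end{theorem}

For finite $\Omega$ and $n$, the equivalence of (a) and (b) is Theorem 1 of \cite{AB}. Condition (c) rules out a bet that every agent considers fair but that loses money on average even in the most favorable state.

\subsection{Proof of Theorem \ref{thm:main}}

For a coupling $\pi$ of $\mu$ and $\p$, let $\Lambda_\pi$ be the law of $(\omega,x)$ when $(\omega,H)\sim\pi$ and $x$ is drawn from $H$. Then $\int B_f\dd\pi=\int f\dd\Lambda_\pi-\int f\dd\Lambda$. We show that each condition is equivalent to
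\begin{equation}
\Lambda_\pi=\Lambda\quad\text{for some coupling }\pi.\tag{$*$}
\end{equation}
Comparing the marginals on $\Omega$ shows that $(*)$ forces $\tp$ to have mean $\mu$.

\emph{Condition (a).} In any information structure $\E B_f(\omega,\delta_{X_i})=0$, by conditioning on $s_i$. Averaging over agents gives $\E B_f(\omega,H)=0$; for $n=\infty$ we use bounded convergence. So the law of $(\omega,H)$ satisfies $(*)$.

Conversely, draw $(\omega,H)$ from a coupling satisfying $(*)$. For finite $n$, send the $n$ points of $H$ to the agents in uniformly random order. For $n=\infty$, send independent samples from $H$. Each pair $(\omega,s_i)$ has law $\Lambda_\pi=\Lambda$, so $X_i=s_i$ almost surely. The empirical distribution is $H$, by construction for finite $n$ and by the strong law of large numbers for $n=\infty$.

\emph{Condition (b).} The equality $\Lambda_\pi=\Lambda$ says that $\E_\pi[H\mid\omega]=\tp^\omega$. If it holds, take $H'=\tp^\omega$. Conversely, given $(H',H)$ as in the definition of a spread, draw $\omega\sim\mu$ and then draw $H$ from its conditional law given $H'=\tp^\omega$. This coupling satisfies $(*)$.

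\emph{Condition (c).} Under $(*)$ we have $\int\sup_\omega B_f\dd\p\ge\int B_f\dd\pi=0$. Conversely, assume (c). Kantorovich duality for a bounded continuous cost \cite[Theorem 5.10]{Vil} gives
\[
\max_\pi\int B_f\dd\pi=\inf_{g\in C_b(\Omega)}\Big\{\int g\dd\mu+\int\sup_\omega\big(B_f(\omega,H)-g(\omega)\big)\dd\p(H)\Big\}.
\]
Since $\tp$ has mean $\mu$, the expression in braces equals $\int\sup_\omega B_{f-g}\dd\p$, which is nonnegative. The couplings form a compact convex set, and $\int B_f\dd\pi$ is continuous and affine in each of $f$ and $\pi$. By the minimax theorem \cite{Sion}, a single $\pi$ has $\int B_f\dd\pi\ge0$ for all $f$. Replacing $f$ by $-f$ gives $(*)$. \qed

\section{Polarization}\label{sec:pol}

Let $n$ be finite and $\Omega=\{0,1\}$, and identify a belief with the probability of state $1$. Posteriors satisfy
\begin{equation}\label{eq:cal}
\E[(\omega-X_i)g(X_i)]=0\qquad\text{for every bounded Borel }g.
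\end{equation}
Conversely, any law of $(\omega,X_1,\dots,X_n)$ satisfying \eqref{eq:cal} is realized by sending $X_i$ to agent $i$. These laws form a compact set, so $V_n(\mu)=\max\E\var(H)$ is attained. The function $V_n$ is symmetric about $\frac12$. It is also concave, since two structures can be mixed by a publicly observed lottery.

Write $S=\sum_iX_i$. By \eqref{eq:cal} we have $\E S=n\mu$ and $\E X_i^2=\E[\omega X_i]$. Hence $n^2\,\E\var(H)=n\E[\omega S]-\E S^2$, which rearranges to
\begin{equation}\label{eq:id}
\E\var(H)=\frac{\mu(1-\mu)}4-\frac1{n^2}\var\Big(S-\frac n2\,\omega\Big).
\end{equation}

From now on $n=2k+1\ge3$. For $n\ge5$ define
\[
p_j=\frac2{n(n-3+2/j)}\quad(j=1,2,\dots),\qquad p_\infty=\frac2{n(n-3)}.
\]
For $n=3$ set $p_j=p_\infty=\frac13$. In both cases $p_1=\frac2{n(n-1)}$.

\begin{theorem}\label{thm:pol}
Let $n=2k+1\ge3$ and $0<\mu\le\frac12$.
\begin{enumerate}
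\item[(i)] If $\mu\le p_1$, then
\[
V_n(\mu)=\Big(1-\frac1{n^2}\Big)\frac{\mu(1-\mu)}4\cdot\frac{1+n\mu}{(1+k\mu)^2}.
\]
\item[(ii)] $V_n(\mu)=\mu(1-\mu)/4$ if and only if $\mu\ge p_\infty$ or $\mu=p_j$ for some $j$.
\item[(iii)] If $p_j<\mu<p_{j+1}$, then
\[
0<\frac{\mu(1-\mu)}4-V_n(\mu)\le\frac{(\mu-p_j)(p_{j+1}-\mu)}4\le\frac1{4n^2(n-1)^2(n-2)^2}.
\]
\end{enumerate}
\end{theorem}

For $n\ge5$, the zero set of $V_n(\mu)-\mu(1-\mu)/4$ thus has infinitely many isolated points, so $V_n$ is not semialgebraic. Part (iii) follows from (ii) and concavity, because $V_n$ lies above its chord on $[p_j,p_{j+1}]$ and $p_{j+1}-p_j\le p_2-p_1$. We now prove (i) and (ii).

\subsection{Small priors}

Consider the following structure $G^*$. The first $k$ agents learn the state. The other $k+1$ agents all receive a high signal in state $1$. In state $0$ exactly one of them, chosen uniformly, receives it, and the rest receive a low signal. The low signal induces the belief $0$, and the high signal induces
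\[
a=\frac{(k+1)\mu}{1+k\mu}.
\]
The condition $\mu\le p_1$ is equivalent to $a\le\frac1{2k}$. The optimality of $G^*$ rests on the next lemma, which is proved in Appendix \ref{app:key}.

\begin{lemma}\label{lem:key}
Let $0<a\le\frac1{2k}$ and $b=\sqrt{2ka^3}$, so that $b\le a$. Put $g(x)=(x-b)_+^2/x$, with $g(0)=0$. The function
\[
F(x)=\Big(\sum_{i=1}^nx_i-b-\frac n2\Big)^2+\sum_{i=1}^n(1-x_i)g(x_i)
\]
attains its minimum over $[0,1]^n$ at the point $x^*$ with $k$ coordinates equal to $1$ and $k+1$ coordinates equal to $a$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:pol}(i)]
In every information structure,
\begin{equation}\label{eq:bet}
\Big(S-b-\frac n2\,\omega\Big)^2+\sum_i(\omega-X_i)g(X_i)\ge\omega F(x^*).
\end{equation}
For $\omega=1$ this is Lemma \ref{lem:key}. For $\omega=0$ it reads $\sum_i(X_i-b)_+^2\le(S-b)^2$, which holds because $\sum_i(X_i-b)_+\le(S-b)_+$.

The sum in \eqref{eq:bet} is the gain from a bet, and has mean zero by \eqref{eq:cal}. Taking expectations,
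\[
\var\Big(S-\frac n2\,\omega\Big)+\Big(\frac{n\mu}2-b\Big)^2\ge\mu F(x^*).
\]
Under $G^*$, inequality \eqref{eq:bet} is an equality in both states, since $a\ge b$. By \eqref{eq:id}, $G^*$ is optimal. Finally, $n^2\var(H)=\sum_{i<l}(X_i-X_l)^2$, so
\[
n^2V_n(\mu)=\mu k(k+1)(1-a)^2+2k(1-\mu)a^2=k(k+1)\mu(1-\mu)\frac{1+n\mu}{(1+k\mu)^2}.\qedhere
\]
\end{proof}

\subsection{Attaining the upper bound}

An \emph{$(r,t,s)$-structure} is an information structure for $r$ agents, with prior in $(0,1)$, whose beliefs sum to $t$ in state $0$ and to $s$ in state $1$. Taking expectations shows that its prior is $t/(r-s+t)$. By \eqref{eq:id}, $V_n(\mu)=\mu(1-\mu)/4$ if and only if there is an $(n,t,t+\frac n2)$-structure with $t=n\mu/2$.

A law on $\mathbb R^d$ is \emph{$r$-mixable} if there are $r$ random vectors, each with this law, whose sum is constant. We use the following published result.

\begin{lemma}[Wang and Wang \cite{WW}]\label{lem:ww}
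A law with a monotone density on its support $[\alpha,\beta]$ is $r$-mixable if and only if its mean lies in $[\alpha+\frac{\beta-\alpha}r,\ \beta-\frac{\beta-\alpha}r]$.
\end{lemma}

It has two consequences.
\begin{enumerate}
\item[(M1)] A law with an affine density on an interval is $r$-mixable for all $r\ge3$. Indeed, its mean lies in the middle third of the interval.
\item[(M2)] Suppose that a law with support $[0,c]$ consists of a nonincreasing density and possibly an atom at $0$, and has mean at least $c/r$. Then it is $r$-mixable. Indeed, after spreading the atom uniformly over $[0,\varepsilon]$ the mean lies in $[c/r,c/2]$, so Lemma \ref{lem:ww} applies. Now take a weak limit of the couplings as $\varepsilon\to0$.
\end{enumerate}

\begin{lemma}\label{lem:block}
If $r\ge3$, $0<t<s$ and $3s\le2r\min(t,1)$, then an $(r,t,s)$-structure exists.
\end{lemma}

\begin{proof}
Put $p=t/(r-s+t)$, $m=s/r$ and $c=3m/2$. Then $p<m$ and $c\le\min(t,1)$. We choose a law $\rho$ on $[0,1]$ with mean $p$ and second moment $pm$. The laws $\rho^1=x\rho/p$ and $\rho^0=(1-x)\rho/(1-p)$ then have means $s/r$ and $t/r$. It suffices to make both $r$-mixable. For then, in state $\omega$, we send signals with law $\rho^\omega$ and constant sum, and each signal equals the posterior it induces.

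If $c\ge2p$, let $\rho$ be uniform on $[0,c]$ with probability $2p/c$, and $0$ otherwise. Then (M1) applies to $\rho^1$. Since $t/r\ge c/r$, (M2) applies to $\rho^0$.

If $c<2p$, let $\rho$ be uniform on $[p-\delta,p+\delta]$, where $\delta^2=3p(m-p)$. We have $\delta<p$ because $m<4p/3$. We have $p+\delta\le c\le1$ because $(c-p)^2-\delta^2=(c-2p)^2$. Now (M1) applies in both states.
\end{proof}

\begin{lemma}\label{lem:pad}
If an $(r,t,s)$-structure exists and $0<t<1$, then an $(r+1,t,s+t)$-structure exists.
\end{lemma}

\begin{proof}
Let $p$ be the prior. Give the new agent the belief $t$ in state $1$ and the belief $0$ in state $0$. Add one more outcome of mass $p(1-t)/t$, in which the state is $0$, the new agent has belief $t$, and all others have belief $0$. After normalizing the total mass, \eqref{eq:cal} holds for every agent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pol}(ii)]
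Let $t=n\mu/2$.

\emph{Sufficiency.} It is enough to find a $(k+1,t,t+\frac12)$-structure, since we may then add $k$ fully informed agents. Write $o(x)=x/(1-x)$.

Suppose that $k=1$, so that $\frac12\le t\le\frac34$. Take the belief pairs
\[
(0,t),\quad(\tfrac12,t),\quad(\tfrac12,t-\tfrac12),\quad(1,t-\tfrac12)
\]
in the states $0,1,0,1$, with masses proportional to $1,\ o(t),\ o(t),\ o(t)o(t-\frac12)$. They satisfy \eqref{eq:cal} and form a $(2,t,t+\frac12)$-structure.

Suppose that $k\ge2$ and $\mu=p_j$. With $e=t/j$, this means $(k-1)t+e=\frac12$. Take the outcomes
\[
A_l=(le,\ t-le)\ \text{ in state }0,\qquad C_l=((l+1)e,\ t-le)\ \text{ in state }1,
\]
arranged in the ladder $A_0,C_0,A_1,\dots,C_{j-1},A_j$. Each positive belief $x$ of either agent occurs in exactly two outcomes, and these are adjacent. Choose the masses successively so that the state-$1$ outcome of each such pair has $o(x)$ times the mass of the state-$0$ outcome. The belief $0$ occurs only in state $0$. This gives a $(2,t,t+e)$-structure. Now apply Lemma \ref{lem:pad} $k-1$ times.

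Suppose that $k\ge2$ and $\mu\ge p_\infty$, so that $\frac1{2k-2}\le t\le\frac n4$. If $t\ge1$, Lemma \ref{lem:block} applies with $r=k+1$ and $s=t+\frac12$, because $3s\le\frac32k+\frac94\le2r$. If $t<1$, let $d=\lceil\frac1{2t}\rceil-1$, so that $0\le d\le k-2$. Then $r=k+1-d\ge3$, and $s=t+\frac12-dt$ lies in $(t,2t]$. Apply Lemma \ref{lem:block}, and then apply Lemma \ref{lem:pad} $d$ times.

\emph{Necessity.} If $\mu<p_1$, then under the optimal structure $G^*$ the variable $S-\frac n2\omega$ takes the two distinct values $a$ and $(k+1)a-\frac12$. So the bound is not attained. It remains to consider $k\ge2$ and $t<\frac1{2k-2}$. Suppose that an $(n,t,t+\frac n2)$-structure exists. All statements below hold almost surely.

By \eqref{eq:cal}, a Borel subset of $(0,1)$ that $X_i$ avoids in one state is avoided by $X_i$ in both states. Since $S=t$ in state $0$, all beliefs therefore lie in $[0,t]\cup\{1\}$.

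In state $1$ we have $S=t+k+\frac12<k+1$, so at most $k$ beliefs equal $1$. If fewer than $k$ did, we would have $S\le k-1+(k+2)t$. This is impossible, because $(k+1)t<\frac32$. Hence exactly $k+1$ beliefs lie in $[0,t]$, and their sum is $t+\frac12$. Let $I$ be the set of their holders, and put $e=\frac12-(k-1)t>0$. Then
\begin{align}
t-X_i&=\sum_{l\ne i}X_l&&\text{in state $0$, for all $i$,}\label{eq:zero}\\
X_i&=e+\sum_{l\in I\setminus\{i\}}(t-X_l)&&\text{in state $1$, for $i\in I$.}\label{eq:one}
\end{align}

We claim that for each integer $N\ge0$, every belief in $[0,t]$ smaller than $Ne$ is an integer multiple of $e$. This is vacuous for $N=0$. Assume it for $N$. By \eqref{eq:zero}, in state $0$ every belief $x\in(0,t]$ with $t-x<Ne$ has $t-x\in e\mathbb Z$. So the same is true in state $1$. In state $1$, if $i\in I$ and $X_i<(N+1)e$, then each term $t-X_l$ in \eqref{eq:one} is smaller than $Ne$. Hence $X_i\in e\mathbb Z$. This conclusion transfers back to state $0$, which proves the claim for $N+1$.

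So all beliefs in state $0$ are multiples of $e$, and their sum is $t=je$ for some integer $j\ge1$. This equation is equivalent to $\mu=p_j$.
\end{proof}

\subsection{Multiple States}

Let $\Omega$ be finite with $|\Omega|\ge2$, and let $\mu_*=\min_\omega\mu_\omega>0$. As in \cite{AB}, let $\pol(H)$ be the sum of the variances under $H$ of the coordinates of a belief. Applying \eqref{eq:id} to each coordinate gives
\begin{equation}\label{eq:multi}
\E\pol(H)\le\sum_\omega V_n(\mu_\omega)\le\frac{1-\|\mu\|_2^2}4 .
\end{equation}
The two ends are equal if and only if $\sum_iX_i=\frac n2(\delta_\omega+\mu)$ almost surely.

\begin{theorem}\label{thm:multi}
Let $n\ge3$ be odd. The maximal expected polarization equals $(1-\|\mu\|_2^2)/4$ if $n\ge200\lceil\mu_*^{-1/2}\rceil$. It is strictly smaller if $n(n-1)<2/\mu_*$.
\end{theorem}

We have not optimized the constant $200$. The second threshold is sharp, by Theorem \ref{thm:pol}(ii). The construction uses the next lemma, which is proved in Appendix \ref{app:rays}.

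\begin{lemma}\label{lem:rays}
Let $\nu$ be a prior on $q\ge2$ states with $\nu_u\ge\frac1{4q}$ for all $u$. Let $\frac12\le\lambda\le q$ and $r=50q$. There is an $r$-mixable law $\rho$ of beliefs, with mean $\nu$, such that each conditional law $\rho^u=x_u\rho/\nu_u$ is $r$-mixable with sum $r\nu+\lambda(\delta_u-\nu)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
The second assertion follows from \eqref{eq:multi} and Theorem \ref{thm:pol}(ii). For the first, let $q=\lceil\mu_*^{-1/2}\rceil\ge2$ and $r=50q$.

Since $q^2\mu_\omega\ge1$, we can round the numbers $q^2\mu_\omega$ up or down to positive integers $N_\omega$ with sum $q^2$. Split each state $\omega$ into $N_\omega$ equally likely parts. The identity $\sum_iX_i=\frac n2(\delta_\omega+\mu)$ is preserved when parts are merged, so we may work with the refined states. There are $q^2$ of them, each with probability in $[\frac1{2q^2},\frac2{q^2}]$.

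Arrange them in $q$ rows of length $q$. Each row $B$ has $\mu(B)\in[\frac1{2q},\frac2q]$, and the conditional prior $\nu_B=\mu(\cdot\mid B)$ gives each state of $B$ probability at least $\frac1{4q}$. Let $B^*$ be the row of the true state $\omega$.

A first group of $r$ agents receives signals about the row only. We use Lemma \ref{lem:rays} for the prior on rows, with $\lambda=\frac12$. The beliefs of this group about the state sum to
\[
r\mu+\tfrac12(\nu_{B^*}-\mu).
\]

For a second group of $r$ agents, apply Lemma \ref{lem:rays} to each $\nu_B$ with $\lambda_B=\frac1{2\mu(B)}\in[\frac12,q]$, and call the resulting law $\rho_B$. Agent $i$ receives one vector $z_{i,B}\in\Delta(B)$ for every row $B$. Given $\omega$, the rows are generated independently. In row $B^*$ the $r$ vectors have law $\rho_{B^*}^\omega$ and constant sum. In any other row $B$ they have law $\rho_B$ and constant sum.

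Relative to $\prod_B\rho_B$, the likelihood of agent $i$'s signal in a state $u\in B$ is $z_{i,B}(u)/\nu_B(u)$. Her posterior is therefore $\sum_B\mu(B)z_{i,B}$. The beliefs of the second group sum to
\[
r\mu+\mu(B^*)\lambda_{B^*}(\delta_\omega-\nu_{B^*})=r\mu+\tfrac12(\delta_\omega-\nu_{B^*}).
\]
Finally, add $k$ fully informed agents and $k+1-2r\ge0$ uninformed agents. The total is $(k+\frac12)(\delta_\omega+\mu)$, as required.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

Put $\psi(x)=(1-x)g(x)$ and $\theta=b^{2/3}$. The function $\psi$ is continuously differentiable and vanishes on $[0,b]$. On $[b,1]$,
\[
\psi(x)=(1+2b)x-x^2+\frac{b^2}x-2b-b^2 .
\]
So $\psi'$ is positive and strictly increasing on $(b,\theta]$, and strictly decreasing on $[\theta,1]$.

First consider the box $D=\{1\}^k\times[b,1]^{k+1}$. Let $y_1,\dots,y_{k+1}$ be the free coordinates and let $\gamma$ be their geometric mean. For a constant $C$, the inequality of arithmetic and geometric means gives
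\[
F=C+2\sum_{i<l}y_iy_l+b^2\sum_i\frac1{y_i}\ \ge\ C+(k+1)\Big(k\gamma^2+\frac{b^2}\gamma\Big),
\]
with equality when all $y_i$ are equal. The right side is minimized when $2k\gamma^3=b^2$, that is, at $\gamma=a$. Hence $x^*$ minimizes $F$ on $D$. Comparing with $y_1=\dots=y_{k+1}=b$ gives
\[
F(x^*)\le\eta:=(\tfrac12-kb)^2 .
\]

Now let $x$ minimize $F$ on $[0,1]^n$. It suffices to show that either a permutation of $x$ lies in $D$ or $F(x)\ge\eta$. Let $h$ be the number of coordinates equal to $1$, and put $R=\sum_ix_i-b-\frac n2$. Recall that $kb\le\frac12$.

If $h\ge k+1$, then $R\ge\frac12-b\ge\frac12-kb$. If $h\le k$ and no coordinate lies in $(b,1)$, then $R\le kb-\frac12$. In both cases $F(x)\ge R^2\ge\eta$.

We may therefore assume that $h\le k$ and that the largest coordinate $z$ below $1$ exceeds $b$. Every coordinate in $(0,1)$ satisfies $\psi'(x_i)=-2R$, and a zero coordinate requires $R\ge0$. At most one coordinate lies in $(\theta,1)$. Otherwise, moving two such coordinates apart with their sum fixed would decrease $F$.

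\emph{Case $R\ge0$.} Every coordinate in $(0,1)$ has $\psi'\le0$. So $z>\theta$, and all other coordinates below $1$ lie in $[0,b]$. If one of them were positive, transferring a small amount from it to $z$ would leave $R$ unchanged and decrease $\psi(z)$. So they are all zero, and $R\ge0$ forces $h=k$. Then
\[
F(x)=(z-b-\tfrac12)^2+\psi(z)=(\tfrac12-b)^2+b^2\Big(\frac1z-1\Big)\ge\eta .
\]

\emph{Case $R<0$.} Every coordinate below $1$ has $\psi'(x_i)=-2R>0$, and hence exceeds $b$. If $h=k$, a permutation of $x$ lies in $D$. Suppose that $h\le k-1$. Apart from $z$ there are $2k-h\ge k+1$ coordinates below $1$. They lie in $(b,\theta]$, where $\psi'$ is injective, so they have a common value $y$. The equation $\psi'(z)=-2R$ reads
\[
2\big(h+(2k-h)y-k\big)=b^2/z^2>0 .
\]
Thus $y>\frac{k-h}{2k-h}\ge\frac1{k+1}\ge b$. Since $\psi$ increases on $[b,\theta]$,
\[
F(x)\ge(k+1)\,\psi\Big(\frac1{k+1}\Big)=\frac k{k+1}\big(1-(k+1)b\big)^2\ge\frac12(1-2kb)^2\ge\eta .
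\]
This completes the proof. \qed

\section{Proof of Lemma \ref{lem:rays}}\label{app:rays}

Put
\[
h=\lceil\sqrt{18q\lambda}\,\rceil,\qquad c=\frac{3\lambda}{2h},\qquad K=\frac{2h}{c^2}.
\]
Then $h\ge3$ and $18q\lambda\le h^2\le32q\lambda$. It follows that $c<1$, $h<6q$ and $Kc=4h^2/(3\lambda)<43q$. In particular, $Kc+q+h\le r$. Note also that $Kc^2/2=h$ and $Kc^3/3=\lambda$.

For each state $v$, the \emph{ray} of $v$ consists of the beliefs $\nu+y(\delta_v-\nu)$ with $0<y\le c$. Let the measure $r\rho$ have density $K\nu_v$ in $y$ on the ray of $v$, and put its remaining mass $r-Kc$ at $\nu$. Since $\sum_v\nu_v(\delta_v-\nu)=0$, the mean of $\rho$ is $\nu$.

On the ray of $v$ we have $x_u/\nu_u=1-y+y\mathbf 1_{u=v}/\nu_u$. So, away from $\nu$, the measure $r\rho^u$ is a sum of $q+1$ pieces: the density $K\nu_v(1-y)$ on the ray of each $v$, and the density $Ky$ on the ray of $u$. Consequently $r$ times the mean of $\rho^u$ is
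\[
r\nu+\frac{Kc^3}3(\delta_u-\nu)=r\nu+\lambda(\delta_u-\nu).
\]

Each of the first $q$ pieces has a nonincreasing density, and
\[
\int_0^cy\,K\nu_v(1-y)\dd y\ge\frac{K\nu_vc^2}6=\frac{h\nu_v}3\ge\frac h{12q}\ge c .
\]
If such a piece has mass $M$, add an atom of mass $\lceil M\rceil-M$ at $y=0$ and normalize. By (M2), the resulting law is $\lceil M\rceil$-mixable. The last piece has mass $h$, and its normalization is $h$-mixable by (M1).

Together these couplings give at most $Kc+q+h\le r$ random beliefs with a constant sum. Complete the list to length $r$ with copies of $\nu$, and permute it uniformly at random. The common law of the entries agrees with $\rho^u$ away from $\nu$, and hence everywhere. So $\rho^u$ is $r$-mixable, with the sum computed above.

The same argument applies to $\rho$. In that case there are only the $q$ pieces with constant densities $K\nu_v$, and their first moments are larger than those displayed. \qed

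\end{document}
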